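\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Local models of polarization correlation experiments at efficiencies reaching or approaching the Bell limit}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Local hidden variables models are constructed that reproduce exactly the single and coincidence rates of maximally entangled photon pairs at all orientations of two linear polarizers. For visibilities $V\le 5\sqrt2/8\simeq0.884$ a model exists if and only if the Clauser--Horne inequality holds. For $V=1$ a model exists up to the detection efficiency $\sqrt{31/(15\pi)}\simeq0.811$. Larsson's model reaches $0.778$, and no model can exceed $0.8165$. The rates measured by Brida et al.\ are reproduced exactly at any efficiency up to $0.797$.
\end{abstract}

\section{Introduction}

Santos \cite{Santos} has examined the polarization correlation experiment of Brida, Genovese and Piacentini \cite{Brida}. He found that its coincidence rates are approximated by a local hidden variables (LHV) model of a restricted family \cite{SantosEPJ} when the efficiency entering the model is $0.31$, and he concluded that the family fails at $0.62$. This leaves open how high the efficiency must be before experiments of that kind have no local model at all. Here I determine that efficiency exactly for visibilities up to $0.88$, and to within $0.006$ for perfect visibility.

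Local realism has meanwhile been refuted in loophole-free experiments \cite{free}, the optical ones using partially entangled states as proposed by Eberhard \cite{Eberhard}. The question above is a different one. It asks how much loss and noise the nonlocality of the maximally entangled state can survive when every polarizer setting is available, and therefore what any Bell inequality could achieve with that state and those measurements.

I shall consider two-channel analyzers at angles $\phi_1$ (Alice) and $\phi_2$ (Bob). Each returns $+1$, $-1$, or $0$ when there is no count. With independent losses, overall efficiencies $\eta_1,\eta_2\in(0,1]$ and visibility $V\in[0,1]$, quantum mechanics predicts for the outcomes $\sigma,\tau=\pm1$
\begin{equation}
p_j(\sigma)=\frac{\eta_j}{2},\qquad
p_{12}(\sigma,\tau)=\frac{\eta_1\eta_2}{4}\,(1+\sigma\tau V\cos\theta),\qquad
\theta=2(\phi_1-\phi_2).
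\label{QM}
\end{equation}
These numbers also fix the probabilities of all events with missing counts. An experiment with one detector per side, like that of Ref.~\cite{Brida}, is obtained by ignoring the outcome $-1$. A local model is a probability distribution $\rho$ of hidden variables $\lambda$, together with local outcome probabilities $P_j$, such that
\begin{equation}
\begin{split}
p_j(\sigma)&=\int P_j(\sigma|\lambda,\phi_j)\,d\rho(\lambda),\\
p_{12}(\sigma,\tau)&=\int P_1(\sigma|\lambda,\phi_1)\,P_2(\tau|\lambda,\phi_2)\,d\rho(\lambda)
\end{split}
\label{LHV}
\end{equation}
for all $\phi_1,\phi_2$. No further restriction is imposed, so this is the class called $LHV0$ in Ref.~\cite{Santos}.

The measured rates are the probabilities multiplied by the production rate $R_0$. Santos allows the model to choose its own $R_0$, which amounts to requiring eq.~(\ref{LHV}) only up to a common positive factor. I shall then say that $R_0$ is \emph{adjustable}. Unless I say so, the stronger requirement (\ref{LHV}) is meant.

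A necessary condition in both senses is the Clauser--Horne inequality \cite{CH,GM} for the $+1$ channels,
\[
p_{12}(\phi_1,\phi_2)+p_{12}(\phi_1,\phi_2')+p_{12}(\phi_1',\phi_2)-p_{12}(\phi_1',\phi_2')\le p_1(\phi_1)+p_2(\phi_2).
\]
With $\phi_1=0$, $\phi_1'=45^\circ$ and $\phi_2=-\phi_2'=22.5^\circ$ it gives
\begin{equation}
\frac1{\eta_1}+\frac1{\eta_2}\ge 1+\sqrt2\,V .
\label{CH}
\end{equation}
For $V=1$ and $\eta_1=\eta_2=\eta$ this is $\eta\le0.8284$. Using more settings, all of them coplanar, Massar, Pironio, Roland and Gisin \cite{MPRG} lowered the bound to $\sqrt{2/3}\simeq0.8165$, and to $0.8214$ for adjustable $R_0$.

The closest earlier work on the side of the models is that of Larsson \cite{Larsson}, who reproduced eq.~(\ref{QM}) for
\begin{equation}
\eta\le\frac{4}{2+\pi V},
\label{Lar}
\end{equation}
that is up to $0.778$ at $V=1$. He asked whether a model with a sinusoidal correlation could reach the bound (\ref{CH}), and suggested that (\ref{Lar}) is instead the true boundary. Wang \cite{Wang} later claimed that $0.778$ is optimal. The model of Gisin and Gisin \cite{Gisin} covers elliptical polarizations too, at a lower efficiency. P\'al and V\'ertesi \cite{PV} quote a model for linear polarizations with efficiencies $1$ and $2/3$. I do not use it, but Larsson's symmetrization applied to it would give $0.8$. Finally, for perfect detectors the bound (\ref{CH}) is known to be attained, as a consequence of Krivine's evaluation of the Grothendieck constant of order two \cite{Krivine,AGT}.

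In terms of the constants
\begin{equation}
V_0=\frac{5\sqrt2}{8}=0.8838\ldots,\qquad \eta_*=\sqrt{\frac{31}{15\pi}}=0.8110\ldots,
\end{equation}
the results to be proved are the following.

\medskip
\noindent\textbf{(I)} \emph{If $V\le V_0$, the predictions (\ref{QM}) have a local model if and only if the inequality (\ref{CH}) holds. This is true for all $\eta_1,\eta_2$, whether or not $R_0$ is adjustable.}

\medskip
\noindent\textbf{(II)} \emph{If $V_0\le V\le1$ and $\eta_1=\eta_2=\eta$, they have a local model whenever}
\begin{equation}
\frac1\eta\ \ge\ \frac98+\frac{V-V_0}{1-V_0}\left(\frac1{\eta_*}-\frac98\right).
\label{main}
\end{equation}
\emph{In particular, for $V=1$ there is a model for every $\eta\le\eta_*$. With adjustable $R_0$ there is one for every $\eta\le0.812$.}

\medskip
Statement (I) answers Larsson's question affirmatively in its range of visibilities, and (II) shows that neither $0.778$ nor $0.8$ is the threshold at $V=1$. The removal of harmonics used in both proofs is due to Krivine, and the alternation of roles between Alice and Bob is taken from Refs.~\cite{Larsson,Gisin}. The step that carries the efficiency above $0.81$, which I believe to be new, is an exchange of detection patterns that lowers the single rates without changing any coincidence rate.

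\section{Rotationally symmetric local models}

By a \emph{pattern} I mean a pair of functions $a(t),b(t)$ with values in $\{+1,-1,0\}$, both changing sign under $t\to t+\pi$. The hidden variables are a pattern, drawn from some distribution, and an independent angle $\chi$, uniform in $[0,2\pi)$. Alice's outcome is $a(2\phi_1-\chi)$ and Bob's is $b(2\phi_2-\chi)$, so the model is of the form (\ref{LHV}).

Let brackets denote the average over $t$ and over the patterns, and put
\begin{equation}
\begin{gathered}
s_1=\langle|a|\rangle,\qquad s_2=\langle|b|\rangle,\\
F(\theta)=\langle a(t+\theta)b(t)\rangle,\qquad G(\theta)=\langle|a(t+\theta)b(t)|\rangle .
\end{gathered}
\end{equation}
The indicator of the event $a=\sigma$ is $(|a|+\sigma a)/2$, and averages that are odd under $t\to t+\pi$ vanish. Hence $p_j=s_j/2$ and $p_{12}=(G+\sigma\tau F)/4$. The predictions (\ref{QM}) are therefore reproduced exactly when
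\begin{equation}
s_j=\eta_j,\qquad G(\theta)=\eta_1\eta_2,\qquad F(\theta)=\eta_1\eta_2V\cos\theta .
\label{goal}
\end{equation}
It is enough that the weights of the patterns add up to at most one, since the remainder may be given to the empty pattern $a=b=0$. Also, a model for given $\eta_1,\eta_2,V$ yields models for all smaller values. The efficiencies are lowered by discarding counts locally at random, and the visibility by reversing Alice's sign at random.

The patterns will be made of windows. For $0\le\alpha\le\pi/2$, let $w_\alpha(t)$ equal $\mathrm{sgn}\cos t$ when $t$ is within $\alpha$ of a multiple of $\pi$, and zero otherwise. With $k$ running over positive integers,
\[
w_\alpha(t)=\frac4\pi\sum_{k\ \rm odd}\frac{\sin k\alpha}{k}\cos kt,\qquad
|w_\alpha(t)|=\frac{2\alpha}\pi+\frac4\pi\sum_{k\ \rm even}\frac{\sin k\alpha}{k}\cos kt .
\]
For real $x$ I define
\begin{equation}
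\Lambda_x(\theta)=\frac8{\pi^2}\sum_{k\ \rm odd}\frac{\cos kx\cos k\theta}{k^2},\qquad
\Gamma_x(\theta)=\frac8{\pi^2}\sum_{k\ \rm even}\frac{\cos kx\cos k\theta}{k^2}.
\end{equation}
Both are even in $x$, and $\Lambda_{\pi-x}=-\Lambda_x$, $\Gamma_{\pi-x}=\Gamma_x$. By Parseval's formula the pattern $(w_\alpha,w_\beta)$ has
\begin{equation}
F=\tfrac12(\Lambda_{\alpha-\beta}-\Lambda_{\alpha+\beta}),\qquad
G=\frac{4\alpha\beta}{\pi^2}+\tfrac12(\Gamma_{\alpha-\beta}-\Gamma_{\alpha+\beta}).
\label{windows}
\end{equation}

The simplest case is the pattern $S_x=(w_{\pi/2-x},w_{\pi/2})$, with $0\le x\le\pi/2$, in which Bob always obtains a count. It has $s_2=1$, $s_1=G=1-2x/\pi$ and $F=\Lambda_x$. Measuring the overlap of the windows directly gives
\begin{equation}
\Lambda_x(\theta)=1-\frac2\pi\max(x,\theta)\qquad(0\le\theta\le\pi/2).
\label{trap}
\end{equation}
If $x$ is drawn with a probability density $\nu(x)$, then $s_2=1$, $s_1=G=F(0)$, and
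\begin{equation}
F(\theta)=\sum_{k\ \rm odd}f_k\cos k\theta,\qquad
f_k=\frac8{\pi^2k^2}\int_0^{\pi/2}\nu(x)\cos kx\,dx .
\label{fk}
\end{equation}
The choice $\nu=\cos x$ is the basis of Larsson's model. Other choices produce unwanted harmonics, which Krivine's method \cite{Krivine,NRV} removes as follows.

\emph{Suppose that a distribution of patterns has constant $G$, that $F=\sum f_k\cos k\theta$, and that}
\begin{equation}
A\equiv f_1-\sum_{k\ge3}|f_k|>0 .
\label{A}
\end{equation}
\emph{Then there is another distribution with the same $s_1$, $s_2$, $G$ and with $F=A\cos\theta$.}

To prove it, write $f_k=-f_1\epsilon_kr_k$ for odd $k\ge3$, with $\epsilon_k=\pm1$ and $r_k\ge0$. Then $r=\sum r_k<1$, and we may assume $r>0$. Draw an integer $n\ge0$ with probability $(1-r)r^n$, and then $k_1,\dots,k_n$ independently with probabilities $r_k/r$. Replace each pattern by
\[
\bigl(\epsilon_{k_1}\cdots\epsilon_{k_n}\,a(Nt),\ b(Nt)\bigr),\qquad N=k_1\cdots k_n ,
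\]
where empty products equal one. This is again a pattern because $N$ is odd. The values of $s_1,s_2$ and the constant $G$ do not change.

The operator $(Lg)(\theta)=\sum_{k\ge3}\epsilon_kr_k\,g(k\theta)$ has norm at most $r$ on bounded functions, and $F=f_1(1-L)\cos$. The new correlation is therefore
\[
(1-r)\sum_{n\ge0}L^nF=(1-r)f_1\cos\theta=A\cos\theta ,
\]
as asserted.

\section{Local models vs.\ the Clauser--Horne inequality}

Only the sufficiency in (I) remains to be shown. I take the patterns $S_x$ with the density
\begin{equation}
\nu(x)=\frac{16}{3\pi}\left[1-\left(\frac{4x}\pi\right)^3\right]\quad\text{for }0\le x\le\frac\pi4,
\label{nu1}
\end{equation}
and $\nu=0$ elsewhere. The mean of $x$ is $\pi/10$, whence $s_1=G=4/5$. Since $x\le\pi/4$, eq.~(\ref{trap}) gives $F(\pi/4)=1/2$.

With $z=k\pi/4$, integration by parts gives
\[
\int\nu(x)\cos kx\,dx=4\left[-\frac{\cos z}{z^2}+\frac{2\sin z}{z^3}+\frac{2(\cos z-1)}{z^4}\right].
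\]
For odd $k$ we have $\cos^2z=1/2$, so that $f_k\cos z$ has the sign of
\[
-\frac12+\frac{\sin2z}{z}+\frac{1-2\cos z}{z^2}.
\]
For $k=3$ we have $\sin2z=-1$ and $(1+\sqrt2)/z^2<0.44$. For $k\ge5$ we have $z>3.9$ and $1/z+(1+\sqrt2)/z^2<0.42$. Thus $f_k\cos(k\pi/4)<0$ for every odd $k\ge3$, and consequently
\[
\frac12=F(\pi/4)=\frac1{\sqrt2}\Bigl(f_1-\sum_{k\ge3}|f_k|\Bigr).
\]
So $A=1/\sqrt2$, and removing the harmonics gives $F=\cos\theta/\sqrt2$ with $s_2=1$ and $s_1=G=4/5$.

Now let $e\in[4/5,1]$, and let Alice replace each null result, with probability $5e-4$, by an unbiased random sign. This gives a model with
\begin{equation}
s_1=G=e,\qquad s_2=1,\qquad F=\frac{\cos\theta}{\sqrt2}.
\label{asym}
\end{equation}
For $e=1$ it reproduces eq.~(\ref{QM}) with perfect detectors and $V=1/\sqrt2$. This settles all cases with $V\le1/\sqrt2$.

Let then $1/\sqrt2<V\le V_0$, and choose $e=1/(\sqrt2V)\in[4/5,1)$. As efficiencies can always be lowered afterwards, we may raise $\eta_1,\eta_2$ until (\ref{CH}) is an equality, which means $\eta_1+\eta_2=\eta_1\eta_2(1+1/e)$. Use the model (\ref{asym}) with weight $q_1$, and the same model with Alice and Bob interchanged with weight $q_2$, where
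\[
q_1=\frac{\eta_2(1-\eta_1)}{1-e},\qquad q_2=\frac{\eta_1(1-\eta_2)}{1-e}.
\]
The total weight is admissible, because
\begin{equation}
q_1+q_2=\frac{\eta_1\eta_2}{e}=1-(1-\eta_1)(1-\eta_2)\le1 .
\label{weight}
\end{equation}
We obtain $G=(q_1+q_2)e=\eta_1\eta_2$ and $F=\eta_1\eta_2V\cos\theta$, together with $s_1=q_1e+q_2=\eta_1$ and $s_2=q_1+q_2e=\eta_2$. These are the conditions (\ref{goal}), and (I) is proved.

Krivine's own response function, as given in Ref.~\cite{NRV}, corresponds to the exponent $2$ instead of $3$ in eq.~(\ref{nu1}). Read as a model of losses in the above way, it would give (I) for $V\le0.870$.

The range of (I) cannot be enlarged very much. The three-setting inequality of Refs.~\cite{Froissart,CG}, whose use with unequal efficiencies was studied in Ref.~\cite{BGSS}, is
\[
p^{11}+p^{12}+p^{13}+p^{21}+p^{22}-p^{23}+p^{31}-p^{32}\le2p_1^{1}+p_1^{2}+p_2^{1},
\]
where the superscripts label the settings. With the angles $15^\circ,-15^\circ,45^\circ$ on both sides it gives $4+5V\le2/\eta_1+6/\eta_2$. The point $\eta_2=1$, $\eta_1=1/(\sqrt2V)$ satisfies (\ref{CH}), but violates this condition when $V>2/(5-2\sqrt2)\simeq0.921$.

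\section{Local models at high visibility}

I begin with $V=1$. The starting point is the family $S_x$ with the density
\begin{equation}
\nu(x)=\frac{25}{24}\left(\cos x-\frac15\cos5x\right),\qquad0\le x\le\frac\pi2 .
\label{nu2}
\end{equation}
It is normalized, and it is positive for $x<\pi/2$ because $|\sin5u|<5\sin u$ for $u=\pi/2-x\in(0,\pi/2]$. From eq.~(\ref{fk}),
\begin{equation}
F(\theta)=\frac{25}{12\pi}\left(\cos\theta-\frac{\cos5\theta}{125}\right),\qquad
s_1=G=F(0)=\frac{31}{15\pi}\equiv\gamma .
\label{F2}
\end{equation}
Here $A=\gamma$, so the removal of harmonics will give the right coincidence probabilities for $\eta=\sqrt\gamma=\eta_*$. However the single probabilities are too large. We have $s_1+s_2=1+\gamma\simeq1.658$, whereas eq.~(\ref{goal}) requires $2\sqrt\gamma\simeq1.622$. The excess is eliminated by the following exchange.

\emph{Let $0\le y\le x\le\pi/2$ and $x+y\ge\pi/2$. There are two patterns $U,U'$ whose total contributions to $F$ and $G$ equal those of $S_x,S_y$ at every $\theta$, and whose total contribution to $s_1+s_2$ is smaller by}
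\begin{equation}
(3x+y-\pi)/\pi .
\label{saving}
\end{equation}

To construct them, put $v=|\pi-2x-y|$ and
\begin{gather*}
\alpha=\frac{\pi-x-y}2,\qquad\beta=\frac{\pi-x+y}2,\qquad h=\frac{3x+y-\pi}2,\\
\alpha'=\frac{\pi-y-v}2,\qquad\beta'=\frac{\pi-y+v}2 .
\end{gather*}
The hypotheses give $x\ge\pi/4$, whence $0\le\alpha\le\pi/2$ and $0\le h\le\beta\le\pi/2$. They also give $-y\le\pi-2x-y\le y$, so that $v\le y$ and $0\le\alpha'\le\beta'\le\pi/2$. Therefore
\begin{equation}
U=(w_\alpha,\ w_\beta-w_h),\qquad U'=(w_{\alpha'},\ w_{\beta'})
\end{equation}
are patterns. In $U$, Bob's window has a hole at its centre, and $|w_\beta-w_h|=|w_\beta|-|w_h|$.

The combinations of angles that enter eq.~(\ref{windows}) are
\begin{gather*}
\beta-\alpha=y,\qquad\beta+\alpha=\pi-x,\qquad|\alpha-h|=v,\qquad\alpha+h=x,\\
\beta'-\alpha'=v,\qquad\beta'+\alpha'=\pi-y .
\end{gather*}
Hence
\begin{align*}
F_U&=\tfrac12(\Lambda_y+2\Lambda_x-\Lambda_v),& G_U&=\text{const}+\tfrac12(\Gamma_y-\Gamma_v),\\
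F_{U'}&=\tfrac12(\Lambda_v+\Lambda_y),& G_{U'}&=\text{const}+\tfrac12(\Gamma_v-\Gamma_y).
\end{align*}
Thus $F_U+F_{U'}=\Lambda_x+\Lambda_y$, and $G_U+G_{U'}$ is constant. In both patterns $a(t)b(t)\ge0$, so $G(0)=F(0)$. The constant is therefore $\Lambda_x(0)+\Lambda_y(0)$, the same as for $S_x$ and $S_y$ together.

Finally, $U$ and $U'$ contribute $(2/\pi)(2\pi-x-y-h)$ to $s_1+s_2$, while $S_x$ and $S_y$ contribute $(2/\pi)(2\pi-x-y)$. The difference is $2h/\pi$, which proves eq.~(\ref{saving}).

It remains to choose which patterns are paired. For $0\le c\le\pi/2$ write $c'=\pi/2-c$ and
\[
T(c)=\int_c^{\pi/2}\nu(x)\,dx,\qquad I(c)=\int_c^{\pi/2}(x-c)\,\nu(x)\,dx .
\]
Eq.~(\ref{trap}) shows that
\begin{equation}
F(c)=1-\frac{2c}\pi-\frac2\pi I(c).
\label{FI}
\end{equation}
Consider the function
\begin{equation}
K(c)=\frac c\pi+F(c)+\frac12F(c').
\end{equation}
By eq.~(\ref{FI}), its derivative is $[2T(c)-T(c')]/\pi$. This is strictly decreasing, so $K$ is concave. By eq.~(\ref{F2}), $K=25H/(24\pi)$ with
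\[
H(c)=\frac{24}{25}\,c+\sin c+2\cos c-\frac{\sin5c+2\cos5c}{125}.
\]
Direct substitution, with $c$ and the derivatives expressed in radians, gives
\[
H(50^\circ)<2.90237,\qquad0<H'(50^\circ)<0.0093,\qquad H'(51^\circ)<-0.03 .
\]
So $K'$ vanishes at a point between $50^\circ$ and $51^\circ$, which from now on I call $c$. At this point $T(c')=2T(c)$ and, by concavity,
\begin{equation}
H(c)<2.90237+0.0093\,\frac\pi{180}<2.9026,\qquad K(c)<0.96243 .
\label{num}
\end{equation}

To each $x\in[c,\pi/2]$ I assign the angle $y(x)\in[c',c]$ defined by $T(y)=T(x)+T(c)$. This map carries the measure $\nu\,dx$ on $[c,\pi/2]$ onto the measure $\nu\,dy$ on $[c',c]$. Moreover $y\le c\le x$ and $x+y\ge c+c'=\pi/2$. The exchange may thus be applied to every pair $S_x,S_{y(x)}$, giving each of $U$ and $U'$ the weight $\nu(x)\,dx$. The patterns with $x<c'$ are left as they are. The total weight and the functions $F$, $G$ do not change.

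To evaluate the reduction of $s_1+s_2$, note that
\[
I(c')=\int_c^{\pi/2}\bigl[x+y(x)-2c'\bigr]\nu(x)\,dx .
\]
Using $2c+2c'=\pi$, and then eq.~(\ref{FI}), the reduction is
\[
\frac1\pi\int_c^{\pi/2}\bigl[3x+y(x)-\pi\bigr]\nu(x)\,dx=\frac{2I(c)+I(c')}\pi=1-K(c).
\]
Since $0.65784<\gamma<0.65785$, eq.~(\ref{num}) shows that after the exchange
\begin{equation}
s_1+s_2=\gamma+K(c)<1.62028<2\sqrt\gamma .
\label{sum}
\end{equation}

Before the exchange the sum was $1+\gamma>2\sqrt\gamma$. A suitable mixture of the two distributions therefore has $s_1+s_2=2\sqrt\gamma$ exactly. Interchanging Alice and Bob with probability $1/2$ makes $s_1=s_2=\sqrt\gamma$, and it affects neither $G$ nor the even function $F$. Last, the fifth harmonic in eq.~(\ref{F2}) is removed, which here means replacing $t$ by $5^nt$ with probability $124/125^{\,n+1}$. The result is
\[
s_1=s_2=\sqrt\gamma,\qquad G=\gamma,\qquad F=\gamma\cos\theta .
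\]
\emph{This is a local model of the predictions (\ref{QM}) with $V=1$ and $\eta=\eta_*$.}

If $R_0$ is adjustable we keep the full exchange, so that $s_1=s_2=s<0.81014$. The probabilities of the model are then $s^2/\gamma$ times those of eq.~(\ref{QM}), with $V=1$ and
\begin{equation}
\eta=\gamma/s>0.812 .
\label{adj}
\end{equation}

For intermediate visibilities I combine the model at $(V,\eta)=(1,\eta_*)$ with that of the previous section at $(V_0,8/9)$. By eq.~(\ref{weight}), the latter needs only the total weight $80/81$. Put
\[
m=\frac1{\eta_*},\qquad\mu=\frac{V-V_0}{1-V_0},\qquad M=\frac98(1-\mu)+\mu m .
\]
Multiply the weights of the model at $V=1$ by $\mu m^2/M^2$, and those of the model at $V_0$ by $(1-\mu)(9/8)^2/M^2$. Together they give $s_j=1/M$, $G=1/M^2$ and $F=V\cos\theta/M^2$. Their total weight is $W/M^2$, with $W=\frac54(1-\mu)+\mu m^2$. Since $0<m-9/8<1/8$,
\[
M^2-W=(1-\mu)\left[\frac1{64}-\mu\Bigl(m-\frac98\Bigr)^2\right]\ge0 ,
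\]
and the weight is admissible. This is a model with $\eta=1/M$, which completes the proof of (II). Table 1 compares the results with eqs.~(\ref{Lar}) and (\ref{CH}).

\bigskip
\noindent\textbf{Table 1. Efficiency reached by local models ($\eta_1=\eta_2$, three decimals)}

\begin{center}
\begin{tabular}{lccccc}
$V$ & $0.80$ & $V_0$ & $0.95$ & $0.99$ & $1$\\ \hline
Larsson's model & 0.886 & 0.837 & 0.802 & 0.783 & 0.778\\
Present models & 0.938 & 0.889 & 0.843 & 0.817 & 0.811\\
Clauser--Horne bound & 0.938 & 0.889 & 0.853 & 0.833 & 0.828
\end{tabular}
\end{center}

\section{The experiment by Brida et al.}

The rates of Ref.~\cite{Brida}, as tabulated by Santos \cite{Santos}, do not lie exactly on a cosine. Following him, I assume rotational symmetry, leave $R_0$ adjustable, and define $\eta=2\langle R_{12}\rangle/R_1$ with $R_1=R_2$. Table 2 splits the measured rate at $\theta_k=k\pi/4$ as
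\[
R_{12}(\theta_k)=4936\,(1+\cos\theta_k)+D_k,\qquad k=0,\dots,7 .
\]
All the remainders $D_k$ are positive, and their sum is $320.5$.

\bigskip
\noindent\textbf{Table 2. Measured coincidence rates and remainders}

\begin{center}
\small
\begin{tabular}{lcccccccc}
$\theta/2$ (deg) & 0 & 22.5 & 45 & 67.5 & 90 & 112.5 & 135 & 157.5\\ \hline
$R_{12}$ & 9906.2 & 8439.6 & 4936.6 & 1454.1 & 108.0 & 1481.3 & 4983.5 & 8499.2\\
$D_k$ & 34.2 & 13.3 & 0.6 & 8.4 & 108.0 & 35.6 & 47.5 & 72.9
\end{tabular}
\end{center}

By eq.~(\ref{adj}), the cosine term is produced by the $+1$ channels of a local model with single rates $2\times4936/0.812<12158$.

For each remainder, let the source emit further pairs at the rate $8D_k$, carrying a uniform angle $\chi$. Alice counts when $2\phi_1$ is within $\pi/8$ of $\chi$, and Bob counts when $2\phi_2+\theta_k$ is within $\pi/8$ of $\chi$, modulo $2\pi$. These pairs add $D_k$ to each single rate. To the coincidence rate they add a triangular function of $\theta$, which equals $D_k$ at $\theta_k$ and vanishes at the other seven angles.

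The complete model has single rates below $12479$, independent of the angles, and $\langle R_{12}\rangle>4976$. Its efficiency thus exceeds $0.797$, and any lower value is obtained by adding unpaired counts. \emph{All eight measured rates are therefore reproduced exactly, by a rotationally symmetric local model, for every $\eta\le0.797$.} At every angle its curve differs from a pure cosine by no more than $108$, about one percent of the maximum rate.

For comparison, the model of Ref.~\cite{Santos} works at $\eta=0.31$ and gives $140.9$ at $90^\circ$, where $108.0$ was measured. The present model belongs to $LHV0$ and is not claimed to belong to the restricted families considered there. It accommodates the excess at $90^\circ$ by construction, so it says nothing about the physical origin of that excess.

\section{Conclusions}

For maximally entangled pairs of visibility $V\le5\sqrt2/8$, analyzed with linear polarizers, the Clauser--Horne inequality marks the exact boundary of local realism. In that range no other inequality, with any number of settings, tolerates more loss. For equal efficiencies the threshold is $\eta=2/(1+\sqrt2V)$.

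At higher visibilities I have not found the exact threshold. For $V=1$, statement (II) and Ref.~\cite{MPRG} confine it to
\[
0.8110<\sqrt{\frac{31}{15\pi}}\le\eta_{\rm crit}\le\sqrt{\frac23}<0.8165 ,
\]
an interval seven times narrower than the one left by Larsson's model. With adjustable production rate it lies between $0.812$ and $0.8214$. A test of local realism at an efficiency below $0.811$ must therefore use a different state or measurements other than linear polarization.

\end{document}
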